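\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\rad}{rad}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\vare}{\varepsilon}
\newcommand{\del}{\backslash}

\title{The radius of the Hurwitz graph in types $B$ and $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{AR}, Adin and Roichman computed the radius of the Hurwitz graph of the symmetric group. They asked for the radius for the other finite Coxeter groups and conjectured that it is $\binom n2+1$ in type $B_n$. In this paper we prove their conjecture. We also show that the radius is $\binom n2$ in type $D_n$. This determines the radius for every infinite family of irreducible finite Coxeter groups. The vertices of the graph are maximal chains of noncrossing partitions, and we give explicit central chains together with short paths to them. In the last section we restate the result in terms of mutations of exceptional sequences.
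\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Noncrossing partitions of a circle were first studied by Kreweras \cite{Kreweras}. Reiner \cite{Reiner} and Athanasiadis and Reiner \cite{AtR} gave the versions of type $B$ and type $D$. Bessis \cite{Bessis} and Brady and Watt \cite{BW} defined a poset $NC(W)$ of noncrossing partitions for any finite Coxeter group $W$. If $W$ has rank $n$, the maximal chains of $NC(W)$ correspond to the factorizations of a Coxeter element into $n$ reflections. A ``Hurwitz move'' replaces two consecutive factors $(s,t)$ by $(t,tst)$. The factorizations and the moves are the vertices and edges of the \emph{Hurwitz graph} $\cH(W)$. This graph is connected by \cite[Proposition 1.6.1]{Bessis}.

The \emph{eccentricity} of a vertex in a finite connected graph is its greatest distance from another vertex. The \emph{radius} of the graph is the smallest eccentricity, and the vertices which attain it are called \emph{central}. In \cite{AR}, Adin and Roichman show that $\cH(A_n)$ has radius $\binom n2$. Central vertices in this case are studied further in \cite{KR}. Section 11 of \cite{AR} poses the problem of finding the radius for the other groups. On the basis of computer calculations for $n<7$, it makes the following conjecture.

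\begin{conj}[Adin--Roichman {\cite[Conjecture 11.4]{AR}}]
The radius of $\cH(B_n)$ is $\binom n2+1$.
\end{conj}

In \cite{HS}, Heller and Schwer embed the maximal chains of $NC(W)$ in a spherical building and obtain the lower bound $\binom n2$ for every $W$ of rank $n$. This is one less than the conjectured value in type $B$. The purpose of this paper is to find the exact value in types $B$ and $D$.

\begin{mainthm}
For every $n\ge2$,
\[
\rad\cH(B_n)=\binom n2+1,\qquad \rad \cH(D_n)=\binom n2.
\]
\end{mainthm}

The Hurwitz graph of the dihedral group $I_2(m)$ is an $m$-cycle, which has radius $\lfloor m/2\rfloor$. So the radius is now known for all four infinite families. We do not determine it for the six exceptional groups $E_6,E_7,E_8,F_4,H_3,H_4$. For $F_4$ we obtain the lower bound $7$.

The upper bounds come from deleting the points of the circle one at a time. In type $A$, a point can always be deleted with at most $n-1$ moves. The underlying property of partitions with a singleton block is used by Haettel, Kielak and Schwer \cite{HKS} in their work on the curvature of braid groups. In types $B$ and $D$ a deletion can take more than $n-1$ moves, and this can happen again at every stage. We avoid paying repeatedly by deleting the points in an order which depends on the chain.

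The contents of this paper are as follows. In Section 1 we define the Hurwitz graph and recall the planar models for noncrossing partitions of types $B$ and $D$. We determine how many moves are needed to change one element of a chain.

Section 2 gives the lower bounds. We use the relative position of two flags, as in \cite{HS}. The extra move in type $B$ is detected by the order in which long and short roots occur.

In Section 3 we describe the deletion of a point and prove the upper bound in type $B$. In Section 4 we prove the upper bound in type $D$. Here there are two ways to proceed, and we show that one of them is always short enough.

In Section 5 we compare $\cH(W)$ with the graph of the same name in \cite{HS} and with the mutation graph of exceptional sequences.

\section{Noncrossing partitions and Hurwitz moves}

We will pass freely between factorizations and chains. Root lengths are easier to see in a factorization, while the upper bounds are easier to see in a chain of partitions.

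\subsection{The Hurwitz graph}

Let $W$ be a finite Coxeter group of rank $n$, acting as a reflection group on $V=\mathbb R^n$, and fix a Coxeter element $c$. Let $\ell(w)$ be the least number of reflections with product $w$. We write $u\le w$ if $\ell(u)+\ell(u^{-1}w)=\ell(w)$. Then $NC(W)$ is the interval $[1,c]$, graded by $\ell$. We denote its least element by $\hat0$. Let $\Mov(w)\subseteq V$ be the image of $w-1$. We use the following standard facts.

\begin{enumerate}
\item[(a)] $\ell(w)=\dim\Mov(w)$. If $w=t_1\cdots t_k$ is a product of $k=\ell(w)$ reflections, their roots form a basis for $\Mov(w)$. The map $\Mov$ is injective and order preserving on $NC(W)$. (See \cite{Carter}, \cite{BW}.)
\item[(b)] Every $w\in NC(W)$ is a Coxeter element of a parabolic subgroup of rank $\ell(w)$, whose reflections are the reflections $t\le w$. Any two shortest factorizations of $w$ into reflections are related by Hurwitz moves and their inverses. In particular, the factors of any one of them generate this subgroup. (See \cite[Sections 1.4, 1.6]{Bessis}.)
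\end{enumerate}

\begin{defn}
The vertices of the \emph{Hurwitz graph} $\cH(W)$ are the sequences of reflections $(t_1,\dots,t_n)$ with product $c$. Two vertices are adjacent if one is obtained from the other by the substitution
\[
(t_k,t_{k+1})\mapsto(t_{k+1},\,t_{k+1}t_kt_{k+1})
\]
for some $k<n$. We call this substitution, or its inverse, a \emph{move at $k$}. The distance in $\cH(W)$ is denoted $d$.
\end{defn}

All Coxeter elements are conjugate, so the graph does not depend on $c$. We identify $(t_1,\dots,t_n)$ with the maximal chain
\[
\hat0=x_0<x_1<\dots<x_n=c,\qquad x_k=t_1\cdots t_k.
\]
The relation $x_{k-1}<x_k$ will be called the $k$th \emph{step} of the chain.

\begin{defn}
An \emph{elementary change at $k$} replaces $x_k$ by a different element lying strictly between $x_{k-1}$ and $x_{k+1}$.
\end{defn}

Every move is an elementary change. Conversely, by (b), $t_kt_{k+1}$ is a Coxeter element of a dihedral parabolic subgroup $I_2(m)$ with $m\ge2$. So there are $m$ elements strictly between $x_{k-1}$ and $x_{k+1}$, and the move at $k$ permutes them cyclically. Thus an elementary change takes at most $\lfloor m/2\rfloor$ moves.

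\subsection{The planar models}

A \emph{symmetric partition} is a partition of $\{\pm1,\dots,\pm n\}$ which is invariant under negation and has at most one block $B$ with $B=-B$. Such a block is called the \emph{zero block}. The other blocks occur in pairs $\pm B$. The \emph{rank} of a symmetric partition is $n$ minus the number of these pairs. We order partitions by refinement. We say that $p$ is \emph{isolated} in a partition if $\{p\}$ is a block.

In type $B_n$, place $1,\dots,n,-1,\dots,-n$ in this order at the vertices of a regular polygon. Then $NC(B_n)$ is isomorphic, as a graded poset, to the set of symmetric partitions whose blocks have pairwise disjoint convex hulls \cite{Reiner}, \cite{Bessis}, \cite{BW}. The isomorphism sends a signed permutation to the set of its cycles.

In type $D_n$, place $2,\dots,n,-2,\dots,-n$ at equal distances around a circle and place both $1$ and $-1$ at the center. By \cite{AtR}, $NC(D_n)$ is isomorphic, as a graded poset, to the set of symmetric partitions with the following two properties.
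\begin{enumerate}
\item The zero block, if there is one, contains $\pm1$ and has at least four elements.
\item The convex hulls of distinct blocks are disjoint, except that the blocks containing $1$ and $-1$, if distinct, meet exactly at the center.
\end{enumerate}
Here $D_2=A_1\times A_1$ and $D_3=A_3$.

\begin{defn}
For $A\subseteq\{1,\dots,n\}$, let $y_A$ be the partition with zero block $A\cup -A$ in which all other points are isolated. In type $B$ we let $y_\emptyset=\hat0$. In type $D$ we assume that $1\in A$ and $|A|\ge2$. Then $y_A$ is noncrossing of rank $|A|$. A \emph{chain on $A$} is a maximal chain in the interval $[\hat0,y_A]$.
\end{defn}

A chain on $A$ will always be the lower part of a vertex of $\cH(W)$. Moves at positions $k<|A|$ do not affect the rest of the vertex.

\begin{eg}\label{eg: B2}
The graph $\cH(B_2)$ is a $4$-cycle. The rank one elements of its four chains are, in cyclic order,
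\[
y_{\{1\}},\qquad \{1,2\}\{-1,-2\},\qquad y_{\{2\}},\qquad \{1,-2\}\{-1,2\}.
\]
So the elementary change from $y_{\{1\}}$ to $y_{\{2\}}$ takes two moves.
\end{eg}

This is essentially the only way in which an elementary change can fail to be a move.

\begin{lem}\label{lem: cost}
In type $D$ every elementary change is a move. In type $B$ every elementary change takes at most two moves, and a change from $x_k$ to $x_k'$ is a single move unless both of the following hold.
\begin{enumerate}
\item $x_{k+1}$ has a zero block and $x_{k-1}$ does not.
\item Either both or neither of $x_k,x_k'$ have a zero block.
\end{enumerate}
\end{lem}

\begin{proof}
In type $D$ we have $m\le3$ and in type $B$ we have $m\le4$. If $m\le 3$, any two vertices of the $m$-cycle are adjacent. So suppose that $W=B_n$ and $m=4$. Then one of $t_k,t_{k+1}$ has a long root and the other has a short root.

For a signed permutation $w$, let $\chi(w)=(-1)^\nu$, where $\nu$ is the number of $i>0$ with $w(i)<0$. This is a character of $W$. It is $-1$ on the reflections with short roots and $+1$ on those with long roots. A pair of opposite cycles of $w$ contributes $+1$ to $\chi(w)$, and a cycle equal to its own negative contributes $-1$. So $x\in NC(B_n)$ has a zero block if and only if $\chi(x)=-1$.

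Since $\chi(t_kt_{k+1})=-1$, exactly one of $x_{k-1},x_{k+1}$ has a zero block, and it must be the larger one. This gives (1). A move at $k$ changes the sign of $\chi(x_k)$. So $\chi$ alternates around the $4$-cycle, and two elements which are not adjacent satisfy (2).
\end{proof}

\subsection{The central chains}

Choose any ordering $a_1,\dots,a_n$ of $\{1,\dots,n\}$, with $a_1=1$ in type $D$. Put $A_k=\{a_1,\dots,a_k\}$ and $A_0=\emptyset$. (The letter $A$ with a subscript has this meaning until the end of Section 4.) We define a chain $Z_r$ on $A_r$ by
\[
\begin{array}{ll}
\hat0<y_{A_1}<y_{A_2}<\dots<y_{A_r}&\text{in type }B,\\[2pt]
\hat0<z<y_{A_2}<\dots<y_{A_r}&\text{in type }D,
\end{array}
\]
where $z$ is the partition whose only nonsingleton blocks are $\pm\{1,a_2\}$. The Main Theorem is a consequence of the following three statements, which we prove in the next three sections.

\begin{thm}\label{thm: lower}
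Every vertex of $\cH(W)$ has eccentricity at least $\binom n2$. If $W=B_n$ with $n\ge2$, or $W=F_4$, then every vertex has eccentricity at least $\binom n2+1$.
\end{thm}

\begin{thm}\label{thm: B}
In type $B$, every chain on $A_r$ can be changed into $Z_r$ by at most $\binom r2+1$ moves.
\end{thm}

\begin{thm}\label{thm: D}
In type $D$, for $r\ge2$, every chain on $A_r$ can be changed into $Z_r$ by at most $\binom r2$ moves.
\end{thm}

In particular, $Z_n$ is central for every choice of the ordering. This gives $n!$ central vertices in type $B_n$.

\section{Lower bounds}

The first sentence of Theorem \ref{thm: lower} is due to Heller and Schwer \cite{HS}. We include a proof since we also need to know what happens in the case of equality.

\subsection{Relative position of flags}

Fix a vertex $C=(x_k)$ of $\cH(W)$ and put $E_k=\Mov(x_k)$. By (a), this is a complete flag in $V$. The \emph{leading index} of a nonzero vector $v$ is the least $i$ with $v\in E_i$. The nonzero vectors of a $k$-dimensional subspace have exactly $k$ different leading indices.

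Let $C'=(x_k')$ be any vertex and put $F_k=\Mov(x_k')$. There is a unique permutation $\pi=\pi(C')\in S_n$ such that, for every $k$, the set of leading indices of $F_k$ is $\{\pi(1),\dots,\pi(k)\}$. Note that $\pi(C)$ is the identity. Let $s_k=(k,k+1)\in S_n$, and let $w_0\in S_n$ be the order reversing permutation. It has $\binom n2$ inversions.

\begin{lem}\label{lem: flags}
Suppose $C''$ is obtained from $C'$ by an elementary change at $k$, and let $\pi=\pi(C')$. Then $\pi(C'')$ is either $\pi$ or $\pi s_k$. If $\pi(k)<\pi(k+1)$, then $\pi(C'')=\pi s_k$.
\end{lem}

\begin{proof}
By (a), the change replaces $F_k$ by a different subspace $F_k'$ between $F_{k-1}$ and $F_{k+1}$. The leading indices of $F_k'$ are those of $F_{k-1}$ together with one of $\pi(k),\pi(k+1)$. This proves the first statement.

Choose $v\in F_k$ with leading index $\pi(k)$ and $v'\in F_{k+1}$ with leading index $\pi(k+1)$. Then $v,v'$ give a basis for $F_{k+1}/F_{k-1}$. Since $F_k'\neq F_k$, it contains $v'+\lambda v$ for some scalar $\lambda$. If $\pi(k)<\pi(k+1)$, this vector has leading index $\pi(k+1)$.
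\end{proof}

When the root system has two root lengths, we define the \emph{pattern} of $(t_1,\dots,t_n)$ to be the sequence of lengths of the roots of $t_1,\dots,t_n$. Conjugate reflections have roots of the same length. So a move at $k$ interchanges the $k$th and $(k+1)$st terms of the pattern.

\begin{prop}\label{prop: opposite}
Let $N=\binom n2$ and let $s_{k_1}\cdots s_{k_N}$ be a reduced word for $w_0$. Suppose $C'$ is obtained from $C$ by elementary changes at $k_1,\dots,k_N$, in this order. Then $d(C,C')\ge N$. If there are two root lengths and $d(C,C')=N$, then the pattern of $C'$ is the reverse of the pattern of $C$.
\end{prop}

\begin{proof}
Since the word is reduced, the second statement of Lemma \ref{lem: flags} applies to each change. So $\pi(C')=w_0$. By the first statement of the lemma, a move increases the number of inversions of $\pi$ by at most one. So $d(C,C')\ge N$.

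Suppose that $C'$ is reached from $C$ by $N$ moves, at positions $l_1,\dots,l_N$. Then each of them must increase the number of inversions. Therefore $s_{l_1}\cdots s_{l_N}=w_0$. The terms of the pattern are permuted by the same transpositions, so the pattern is reversed.
\end{proof}

\subsection{Proof of Theorem \ref{thm: lower}}

A move can be made at any position. So Proposition \ref{prop: opposite} gives a vertex at distance at least $N=\binom n2$ from any given vertex $C=(t_1,\dots,t_n)$.

Now let $W$ be $B_n$ or $F_4$. By (b), the $t_i$ generate $W$. Since $W$ is irreducible, their roots cannot be divided into two nonempty sets which are orthogonal to each other. Also, both root lengths occur among them, because for each length there is a nontrivial character of $W$ which is trivial on all reflections with roots of that length. Hence there are $i<j$ such that the roots of $t_i,t_j$ have different lengths and are not orthogonal. In particular $t_i,t_j$ do not commute.

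The word $s_{j-1}s_{j-2}\cdots s_i$ is reduced. Extend it on the right to a reduced word for $w_0$. We construct $C'$ in three stages.
\begin{enumerate}
\item Apply $(s,t)\mapsto(t,tst)$ at positions $j-1,\dots,i+1$. This carries $t_j$, unchanged, to position $i+1$ and leaves $t_i$ in position $i$.
\item Apply the same substitution \emph{twice} at position $i$. The reflection in position $i$ becomes $t_jt_it_j\neq t_i$. So this is an elementary change at $i$. It does not alter the pattern.
\item Make one move for each of the remaining letters of the reduced word.
\end{enumerate}
Proposition \ref{prop: opposite} applies to $C'$. Had we made only one move in stage (2), the final pattern would have been the reverse of the pattern of $C$. The actual pattern differs from that one by the interchange of a long and a short term. So it is not the reverse of the pattern of $C$, and $d(C,C')\ge N+1$. \qed

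\section{Deleting a point}

\subsection{The deletion lemma}

For a noncrossing partition $x$ and $p>0$, let $x\del p$ be the partition obtained by making $p$ and $-p$ isolated. In type $D$ we only do this when $p\neq1$ and the zero block of $x$ is not $\{\pm1,\pm p\}$. Since convex hulls can only shrink, $x\del p$ is noncrossing. If $p$ is not already isolated, the number of pairs of nonzero blocks goes up by one. So $x$ covers $x\del p$.

\begin{lem}\label{lem: delete}
Let $(x_0,\dots,x_r)$ be a chain on $A$, let $p\in A$ and let $i$ be the first index such that $p$ is not isolated in $x_i$. In type $D$, assume that $p\ne 1$ and that no $x_k$ has zero block $\{\pm1,\pm p\}$. Then $r-i$ elementary changes transform this chain into
\[
x_0<\dots<x_{i-1}<x_{i+1}\del p<\dots<x_r\del p<y_A.
\]
These changes take $r-i$ moves, with one exception: in type $B$, if $x_i$ has zero block $\{\pm p\}$, they take at most $r-i+1$ moves.
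\end{lem}

\begin{proof}
We have $x_{i-1}\le x_i\del p$, and the ranks are equal. So $x_{i-1}=x_i\del p$. For $k=i,\dots,r-1$ in turn, we replace $x_k$ by $x_{k+1}\del p$. At that moment the neighbors of $x_k$ in the chain are $x_k\del p$ and $x_{k+1}$. The new element lies strictly between them. It differs from $x_k$ since $p$ is isolated in it. So this is an elementary change.

Suppose that the change at $k$ is not a move. By Lemma \ref{lem: cost} we are in type $B$, the partition $x_{k+1}$ has a zero block and $x_k\del p$ does not. There are two possibilities.

Suppose first that neither $x_k$ nor $x_{k+1}\del p$ has a zero block. Then the zero block of $x_{k+1}$ is $\{\pm p\}$. The block of $p$ in $x_k$ is a nonzero block contained in $\{\pm p\}$. So $p$ is isolated in $x_k$, which contradicts $k\ge i$.

Therefore both $x_k$ and $x_{k+1}\del p$ have a zero block. Then the zero block of $x_k$ is $\{\pm p\}$ and that of $x_{k+1}$ is larger. This happens for at most one $k$. When it does, the block of $p$ in $x_i$ is contained in $\{\pm p\}$ and is not $\{p\}$. So $x_i$ has zero block $\{\pm p\}$.
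\end{proof}

We call this operation \emph{deleting $p$}. Since $x_r\del p=y_{A-\{p\}}$, it leaves a chain on $A-\{p\}$.

\begin{rem}\label{rem: steps}
The new chain on $A-\{p\}$ consists of the partitions $x_k\del p$, with the repetition $x_{i-1}\del p=x_i\del p$ omitted. Its steps therefore correspond, in order, to the steps of the old chain other than the $i$th. We say that the deletion \emph{removes} the $i$th step. The number of elementary changes is the number of steps above the one which is removed.
\end{rem}

\begin{eg}\label{eg: B3}
In type $B_3$, take $a_k=k$ and the chain $\hat0<y_{\{3\}}<y_{\{2,3\}}<y_{\{1,2,3\}}$. Deleting $3$ and then $2$ takes five moves. We list the two middle elements of each chain and the number of moves:
\[
(y_{\{3\}},y_{\{2,3\}})\xrightarrow{\,2\,}(y_{\{2\}},y_{\{2,3\}})\xrightarrow{\,1\,}(y_{\{2\}},y_{\{1,2\}})\xrightarrow{\,2\,}(y_{\{1\}},y_{\{1,2\}}).
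\]
If we delete $2$ first, we need only four:
\[
(y_{\{3\}},y_{\{2,3\}})\xrightarrow{\,1\,}(y_{\{3\}},y_{\{1,3\}})\xrightarrow{\,2\,}(y_{\{1\}},y_{\{1,3\}})\xrightarrow{\,1\,}(y_{\{1\}},y_{\{1,2\}}).
\]
For the analogous chain in $B_n$, deleting the points in the order $n,n-1,\dots,2$ takes $\binom n2+n-1$ moves.
\end{eg}

\subsection{Proof of Theorem \ref{thm: B}}

We use induction on $r$. There is nothing to prove for $r=1$. Let $r\ge2$, let $(x_k)$ be a chain on $A_r$ and put $p=a_r$. Let $i$ be the first index such that $p$ is not isolated in $x_i$.

\smallskip
\underline{Case 1}: Suppose $x_1\neq y_{\{p\}}$.

Then either $i\ge2$, or $i=1$ and $x_i$ does not have zero block $\{\pm p\}$. In both cases Lemma \ref{lem: delete} deletes $p$ with at most $r-1$ moves. This leaves a chain on $A_{r-1}$. By induction we reach $Z_r$ after at most
\[
(r-1)+\binom{r-1}2+1=\binom r2+1
\]
moves in all.

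\smallskip
\underline{Case 2}: Suppose $x_1=y_{\{p\}}$.

We keep $p$ and delete $a_{r-1},\dots,a_2$, in this order. When $a_k$ is deleted we are working with a chain on $A_k\cup\{p\}$, which has $k+1$ steps. Its rank one element is still $y_{\{p\}}$. So the first step is not the one removed. Also, every zero block in the chain contains $p$, so the exception in Lemma \ref{lem: delete} does not occur. Thus $a_k$ is deleted with at most $k-1$ moves. After at most $\binom{r-1}2$ moves we have the chain
\[
\hat0<y_{\{p\}}<y_{A_1\cup\{p\}}<\dots<y_{A_{r-1}\cup\{p\}}.
\]

For $k=1,\dots,r-1$ in turn, we now replace $y_{A_{k-1}\cup\{p\}}$ by $y_{A_k}$. The first of these elementary changes takes at most two moves. Each of the others is a single move by Lemma \ref{lem: cost}, since the lower neighbor $y_{A_{k-1}}$ has a zero block. We arrive at $Z_r$ after at most
\[
\binom{r-1}2+2+(r-2)=\binom r2+1
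\]
moves. \qed

\smallskip
Together with Theorem \ref{thm: lower}, this proves the conjecture of Adin and Roichman.

\section{Type $D$}

In this section every elementary change is a move. The difficulty is of a different kind. If a partition has zero block $\{\pm1,\pm p\}$, then isolating $p$ lowers its rank by two, and Lemma \ref{lem: delete} does not apply. We first show how to exchange this zero block for another one.

\subsection{Exchanging the zero block}

In the following lemma, merging some blocks includes merging their negatives.

\begin{lem}\label{lem: exchange}
Let $x<u<v<w$ be consecutive elements of a chain in $NC(D_n)$, and let $\vare\in\{1,-1\}$. Assume the following.
\begin{enumerate}
\item $1$ and $p$ are isolated in $x$, and $u$ is obtained from $x$ by merging $\{\vare\}$ and $\{p\}$.
\item $v$ has zero block $\{\pm1,\pm p\}$.
\item $w$ is obtained from $v$ by adding a pair of blocks $\pm B$ to the zero block.
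\end{enumerate}
Then three moves replace $u<v$ by $u'<w\del p$, where $u'$ is obtained from $x$ by merging $\{\vare\}$ and $B$. Either block of the pair can be taken as $B$.
\end{lem}

\begin{proof}
Since $v$ covers $u$, the blocks of $v$ outside its zero block are blocks of $x$. In particular $B$ is a block of $x$. Let $u''$ be obtained from $x$ by merging $\{\vare\}$, $\{p\}$ and $B$.

We check that $u''$ is noncrossing. Since $v$ is noncrossing, $B$ lies strictly on one side of the diameter through $\pm p$. So $B\cup\{p\}$ lies in an open half circle. Therefore the convex hull of $B\cup\{p,\vare\}$ meets its negative only at the center. Both hulls lie in the hull of the zero block of $w$, which is disjoint from the hulls of the remaining blocks. So $u''$ is noncrossing, and so is $u'=u''\del p$.

The zero block of $w$ is larger than $\{\pm1,\pm p\}$, so $w\del p$ is defined. The three moves are
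\[
(u,v)\to(u,u'')\to(u',u'')\to(u',w\del p).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm: D}}

We use induction on $r$. There are two chains on $A_2$, and they differ by one move. Let $r\ge3$, let $(x_k)$ be a chain on $A_r$ and put $p=a_r$. Let $j$ be the first index such that $x_j$ has a zero block.

Zero blocks increase along the chain and have at least four elements. So if the zero block of $x_j$ is not $\{\pm1,\pm p\}$, then no $x_k$ has this zero block. In that case Lemma \ref{lem: delete} deletes $p$ with at most $r-1$ moves, and we are done by induction.

From now on we assume that $x_j$ has zero block $\{\pm1,\pm p\}$. Then $j<r$. Since $x_j$ covers $x_{j-1}$, the blocks of $x_{j-1}$ inside this set form a single pair $\pm\{\vare,p\}$ with $\vare=\pm1$. Let $i<j$ be the first index such that $p$ is not isolated in $x_i$. The $i$th step merges $\{\vare\}$ with $\{p\}$, and the $j$th step creates the zero block. Neither of them changes any block outside $\{\pm1,\pm p\}$. We call these two steps \emph{special}. Let
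\[
a=i-1,\qquad b=r-j
\]
be the number of steps below both special steps and the number above both.

\smallskip
\underline{Case 1}: Suppose $b\le a$. We show that $r-1$ moves suffice to reach a chain through $y_{A_{r-1}}$. The theorem then follows by induction.

Let $k>j$ be the first index at which the zero block grows. For $l<k$, the partition $x_l$ is the union of a partition of $\{\pm1,\pm p\}$ and a partition of the other points. Each step below the $k$th changes exactly one of these two parts, and only the special steps change the first part. The first part of any of these partitions can be combined with the second part of any other. The result is noncrossing, because the hulls of the blocks in the second parts all miss the diameter through $\pm p$. So, below the $k$th step, a special step can be interchanged with an adjacent nonspecial step by one move.

We use $k-1-j$ such moves to raise the upper special step to position $k-1$. Then we use $k-2-i$ moves to raise the lower one to position $k-2$. The $k$th step adds one pair of blocks to the zero block. So Lemma \ref{lem: exchange} applies to the elements of ranks $k-3,\dots,k$. After its three moves, no element of the chain has zero block $\{\pm1,\pm p\}$, and $p$ is isolated in all elements of rank less than $k$. By Lemma \ref{lem: delete}, we can now delete $p$ with $r-k$ moves. The total is
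\[
(k-1-j)+(k-2-i)+3+(r-k)=(r-i)+(k-j)\le (r-1-a)+b\le r-1.
\]

\smallskip
\underline{Case 2}: Suppose $b\ge a+1$. We keep $p$ and delete $a_{r-1},\dots,a_3$, in this order.

Lemma \ref{lem: delete} applies each time, since every zero block in the chain contains $p$. The special steps are never removed, since they do not change the block of the point being deleted. We follow the steps through these deletions as in Remark \ref{rem: steps}. At the end we have a chain on $\{1,a_2,p\}$. It has three steps: the two special steps and one more. The remaining step lies above the special ones, since the zero block must still grow. So, of the $r-3$ steps which were removed,
\begin{itemize}
\item $a$ lie below both special steps,
\item $j-i-1$ lie between them, and
\item $b-1$ lie above both.
\end{itemize}

Removing a step from a chain with $q$ steps takes $q-1$ moves, less one for each step below it. Here $q$ runs from $r$ down to $4$. Counting only the special steps among those below, we see that the deletions take at most
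\[
\sum_{q=4}^r(q-1)-(j-i-1)-2(b-1)=\binom r2-3-(j-i-1)-2(b-1)
\]
moves. The chain is now
\[
\hat0<u<y_{\{1,p\}}<y_{A_2\cup\{p\}}<\dots<y_{A_{r-1}\cup\{p\}},
\]
where the only nonsingleton blocks of $u$ are $\pm\{\vare,p\}$.

We apply Lemma \ref{lem: exchange} to the first four elements, with $B=\{\vare a_2\}$. In three moves this replaces $u<y_{\{1,p\}}$ by $z<y_{A_2}$. Finally, for $k=3,\dots,r-1$ in turn, we replace $y_{A_{k-1}\cup\{p\}}$ by $y_{A_k}$. This gives $Z_r$ and takes
\[
r-3=a+(j-i-1)+(b-1)
\]
moves. Adding the three contributions, the number of moves is at most
\[
\binom r2+a-(b-1)\le\binom r2.
\]
This completes the proof of Theorem \ref{thm: D}, and of the Main Theorem. \qed

\section{Relation to other graphs}

\subsection{The chamber graph}

In \cite{HS}, the name ``Hurwitz graph'' is used for the graph whose edges are all elementary changes. This is the chamber graph of the order complex of $NC(W)$. We denote it by $\cH'(W)$. In the simply laced types it is equal to $\cH(W)$. In type $B$ it also contains the diagonals of the $4$-cycles of Example \ref{eg: B2}, and these account exactly for the extra move.

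\begin{cor}
The radius of $\cH'(B_n)$ is $\binom n2$.
\end{cor}

\begin{proof}
By Lemma \ref{lem: delete}, deleting $a_n,\dots,a_2$ in this order changes any chain into $Z_n$ with at most $(n-1)+\dots+1$ elementary changes. The lower bound is that of \cite{HS}. It also follows from Lemma \ref{lem: flags}, exactly as in Proposition \ref{prop: opposite}.
\end{proof}

\subsection{Exceptional sequences}

Let $Q$ be a Dynkin quiver with $n$ vertices and Weyl group $W$. Crawley-Boevey \cite{CB} showed that the braid group acts transitively, by mutation of consecutive terms, on the complete exceptional sequences of representations of $Q$ over an algebraically closed field. Send each exceptional representation to the reflection in its dimension vector. This gives a bijection between complete exceptional sequences and factorizations of a Coxeter element into $n$ reflections, and mutations correspond to Hurwitz moves. (See \cite{IT}, \cite{IS}.) So the Main Theorem has the following consequence.

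\begin{cor}
Let $Q$ be a quiver of type $D_n$ with any orientation. There is a complete exceptional sequence for $Q$ from which every other one can be reached by at most $\binom n2$ left or right mutations. No complete exceptional sequence has this property with a smaller number. \qed
\end{cor}

We do not know whether the same statement holds for quivers of type $E$.

\begin{thebibliography}{99}

\bibitem{AR} R.~M. Adin and Y. Roichman, \emph{On maximal chains in the non-crossing partition lattice}, J. Combin. Theory Ser. A \textbf{125} (2014), 18--46. arXiv:1201.4669.

\bibitem{AtR} C.~A. Athanasiadis and V. Reiner, \emph{Noncrossing partitions for the group $D_n$}, SIAM J. Discrete Math. \textbf{18} (2004), 397--417.

\bibitem{Bessis} D. Bessis, \emph{The dual braid monoid}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{36} (2003), 647--683.

\bibitem{BW} T. Brady and C. Watt, \emph{$K(\pi,1)$'s for Artin groups of finite type}, Geom. Dedicata \textbf{94} (2002), 225--250.

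\bibitem{Carter} R.~W. Carter, \emph{Conjugacy classes in the Weyl group}, Compositio Math. \textbf{25} (1972), 1--59.

\bibitem{CB} W. Crawley-Boevey, \emph{Exceptional sequences of representations of quivers}, Representations of algebras (Ottawa, 1992), CMS Conf. Proc. \textbf{14}, Amer. Math. Soc., 1993, 117--124.

\bibitem{HKS} T. Haettel, D. Kielak and P. Schwer, \emph{The 6-strand braid group is CAT(0)}, Geom. Dedicata \textbf{182} (2016), 263--286.

\bibitem{HS} J. Heller and P. Schwer, \emph{Generalized non-crossing partitions and buildings}, Electron. J. Combin. \textbf{25} (2018). arXiv:1706.00529.

\bibitem{IS} K. Igusa and R. Schiffler, \emph{Exceptional sequences and clusters}, J. Algebra \textbf{323} (2010), 2183--2202.

\bibitem{IT} C. Ingalls and H. Thomas, \emph{Noncrossing partitions and representations of quivers}, Compos. Math. \textbf{145} (2009), 1533--1562.

\bibitem{KR} Y.~H. Khachatryan-Raziel, \emph{On the center of the Hurwitz graph}, arXiv:1508.02620.

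\bibitem{Kreweras} G. Kreweras, \emph{Sur les partitions non crois\'ees d'un cycle}, Discrete Math. \textbf{1} (1972), 333--350.

\bibitem{Reiner} V. Reiner, \emph{Non-crossing partitions for classical reflection groups}, Discrete Math. \textbf{177} (1997), 195--222.

\end{thebibliography}

\end{document}
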